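# Generation of chaos in Kac's model by a maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lukkarinen and Vuoksenmaa proved that the joint cumulants of the particle energies in Kac's model become small, and converge to their equilibrium values, exponentially fast. We give a short, self-contained proof. Conservation of energy forces the largest weighted cumulant of each order to be one in which every particle is repeated, and at such a cumulant the linear part of the dynamics is strictly dissipative. The proof also improves the theorem. The rate $1/4$ becomes the optimal $1/2$, the constant $C^{n^2}n!$ becomes $C^{n-1}n!$, and the original bounds extend to the endpoint $\alpha=1$.

## 1. Introduction

### The model

Kac's model [7] is a Markov process $v(t)$ on the sphere $\{v\in\mathbb R^N:|v|^2=N\}$. Each unordered pair $\{i,j\}\subset[N]=\{1,\dots,N\}$ collides at rate $2/(N-1)$, and a collision rotates $(v_i,v_j)$ by a uniform angle. This is the time scale of [8]. The initial law is any probability measure on the sphere that is invariant under permutations of the particles. The uniform measure is stationary. The energies are $e_i=v_i^2$.

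A *word* of length $n$ is a sequence $x=(x_1,\dots,x_n)\in[N]^n$, and $\ell=\ell(x)$ is its number of distinct letters. The joint cumulant of $e_{x_1}(t),\dots,e_{x_n}(t)$ is
$$
\kappa_t(x)=\partial_{\xi_{x_1}}\cdots\partial_{\xi_{x_n}}H_t(0),
\qquad H_t(\xi)=\log\mathbb E\exp(\xi\cdot e(t)).
$$
We write $\bar\kappa(x)$ for the same cumulant under the uniform measure. For independent particles, every cumulant with $\ell\ge2$ would vanish.

### The known result

Fix $n^*\ge1$, $c\ge0$, $B\ge1$ and $\alpha\in(0,1)$. Suppose that, for all words of length $n\le n^*$,
$$
N^{\alpha(\ell-1)}|\kappa_0(x)|\le B^n(n-1)!\,N^{c(n-1)}. \tag{H}
$$
The main result of Lukkarinen and Vuoksenmaa consists of the theorems "Generation of chaotic bounds" and "Convergence to stationarity" in [8, §2.3]. They state that, for $N\ge N_0(n^*,\alpha,c)$ and some $C=C(B)$,
$$
\begin{aligned}
(N-1)^{\alpha(\ell-1)}|\kappa_t(x)|&\le C^{n^2}n!\,\big(N^{c(n-1)}\mathrm e^{-t/4}+1\big),\\
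(N-1)^{\alpha(\ell-1)}|\kappa_t(x)-\bar\kappa(x)|&\le C^{n^2}n!\,N^{c(n-1)}\mathrm e^{-t/4}
\end{aligned} \tag{LV}
$$
for all $t\ge0$ and all words with $\ell<n\le n^*$. The authors suggest that the true growth in $n$ may be as good as $C^{n-1}n!$.

I know of no other proof of (LV). Paul, Pulvirenti and Simonella [9] bound correlation errors for Kac-type models, with constants that grow exponentially in time. Bernou, Duerinckx and Ménard [1] prove creation of chaos for Brownian particles, and defer the Kac model to future work.

### What is new

Let $0<\delta<1$. For a real function $f$ on words, put
$$
w(x)=\delta^{\ell(x)-1},\qquad \|f\|_n=\max_{x\in[N]^n}\frac{|f(x)|}{w(x)}.
$$
Throughout, $K=2^{12}$.

**Theorem 1.** *Let $n^*\ge1$ and $M\ge1$, and suppose that*
$$
4n^*/N\le\delta\le2^{-n^*-4}. \tag{1}
$$
*If $\|\kappa_0\|_n\le n!\,M^{n-1}$ for $2\le n\le n^*$, then for all $n\le n^*$ and $t\ge0$,*
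$$
\|\bar\kappa\|_n\le n!\,K^{n-1},\qquad
\|\kappa_t-\bar\kappa\|_n\le n!\,(KM)^{n-1}\mathrm e^{-t/2}.
$$

This contains (LV) in the following stronger form.

**Corollary 2.** *Assume* (H) *with $\alpha\in(0,1)$. Put*
$$
C=KB^2,\qquad N_0=\max\{(4n^*)^{1/(1-\alpha)},\,2^{(n^*+4)/\alpha}\}.
$$
*If $N\ge N_0$, then for all $t\ge0$ and all words of length $n\le n^*$,*
$$
\begin{aligned}
N^{\alpha(\ell-1)}|\kappa_t(x)|&\le C^{n-1}n!\,\big(N^{c(n-1)}\mathrm e^{-t/2}+1\big),\\
N^{\alpha(\ell-1)}|\kappa_t(x)-\bar\kappa(x)|&\le C^{n-1}n!\,N^{c(n-1)}\mathrm e^{-t/2}.
\end{aligned}
$$
*If* (H) *holds with $\alpha=1$ and $N\ge n^*2^{n^*+6}$, the same bounds hold with an extra factor $(4n)^{\ell-1}\le4^{n^2}$ on the right. In particular,* (LV) *also holds for $\alpha=1$.*

*Proof.* Apply Theorem 1 with $\delta=N^{-\alpha}$ and $M=B^2N^c$, noting that $B^n\le B^{2(n-1)}$ for $n\ge2$. For $\alpha=1$, apply it with $n$ in place of $n^*$ and $\delta=4n/N$. ∎

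The same argument gives the remaining theorem of [8], on the accuracy of the Boltzmann–Kac equation. This is Theorem 7 below.

### Comparison of the proofs

The proof in [8] derives the cumulant hierarchy using Wick polynomials. It first analyses a separate nonlinear hierarchy for words without repeated letters. For the other words, it expands the linear part into three families of explicit coefficients. It proves decay of the leading part by induction over a partially ordered set of integer partitions, and treats the rest by semigroup perturbation theory. Duhamel's formula then drives an induction on the order.

Here we look at the equation only at a word where the weighted cumulant is largest. Every letter of that word is repeated (Lemma 3), so no separate hierarchy is needed. At that word a single inequality gives dissipation (Lemma 4). This replaces the coefficient expansions, the induction over partitions and the perturbation theory. The linear and nonlinear terms are both controlled by one estimate for a single collision, (5) below. The auxiliary propositions of [8], which give finer bounds for words without repeated letters, are neither used nor reproved.

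Several ideas come from earlier work. The weighted norm, the induction on the order and the counting of shared letters in products are from [8]. So is the conservation identity, which is used there for words without repeated letters. The dual action $\xi\mapsto T^{\mathsf T}\xi$ below is the "hidden parameter" dynamics of [5, 6]. Hamilton–Jacobi equations for cumulant generating functions, such as (2), appear in kinetic theory in [2]. No result from these papers is assumed.

## 2. The hierarchy and a single collision

Write $(v_i,v_j)$ in polar coordinates. A collision makes the polar angle uniform. It therefore acts on the energies by the linear map $T=T_{ij}(u)$ that fixes the other coordinates and sends
$$
(e_i,e_j)\mapsto\big(u(e_i+e_j),\,(1-u)(e_i+e_j)\big),
$$
where $u=\cos^2\theta$ with $\theta$ uniform. We use only that $u\in[0,1]$ has the same law as $1-u$, and that
$$
\mathbb Eu^2=\tfrac38,\qquad \mathbb Eu^3=\tfrac5{16}.
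$$
Write $\langle\,\cdot\,\rangle=\frac2{N-1}\sum_{i<j}\mathbb E_u[\,\cdot\,]$ for the sum over collisions, weighted by their rates.

The energies and rates are bounded, so $H_t(\xi)$ is smooth in $t\ge0$ and $\xi\in\mathbb R^N$. Since $\xi\cdot Te=T^{\mathsf T}\xi\cdot e$, Kolmogorov's equation for the observable $\exp(\xi\cdot e)$ gives
$$
\partial_tH_t(\xi)=\big\langle\exp\big(H_t(T^{\mathsf T}\xi)-H_t(\xi)\big)-1\big\rangle. \tag{2}
$$
For a function $f$ on words, define
$$
Tf(x)=\sum_{y\in[N]^n}T_{x_1y_1}\cdots T_{x_ny_n}f(y),\qquad Df=Tf-f.
$$
The exponent in (2) vanishes at $\xi=0$, and its derivatives there are the numbers $D\kappa_t(x)$. Differentiating (2) at $\xi=0$ therefore gives
$$
\dot\kappa_t=L\kappa_t+R(\kappa_t), \tag{3}
$$
where
$$
Lf(x)=\langle Df(x)\rangle,\qquad
R(f)(x)=\sum_{|\pi|\ge2}\Big\langle\prod_{A\in\pi}Df(x_A)\Big\rangle.
$$
Here $\pi$ runs over the partitions of $[n]$ into at least two blocks, and $x_A$ is the subword of $x$ with positions in $A$. Thus $R(f)(x)$ involves only words shorter than $x$.

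**From now on, assume (1) and consider words of length $n\le n^*$.**

Let $a_i$ be the number of occurrences of $i$ in $x$. A pair $\{i,j\}$ *touches* $x$ if $a_i+a_j\ge1$. If it does not, then $Df(x)=0$. If it does, then
$$
Tf(x)=u^{a_i}(1-u)^{a_j}\sum_y f(y), \tag{4}
$$
where $y$ runs over the $2^{a_i+a_j}$ words obtained by rewriting each occurrence of $i$ or $j$ in $x$ as either $i$ or $j$.

Let $k(x)$ be the number of distinct letters of $x$ other than $i$ and $j$. Two of the words $y$ have $k(x)+1$ distinct letters, and the others have $k(x)+2$. Since $2+2^n\delta\le\frac{33}{16}$, a touching pair satisfies
$$
|Tf(x)|\le\tfrac{33}{16}\,u^{a_i}(1-u)^{a_j}\,\delta^{k(x)}\|f\|_n. \tag{5}
$$
For such a pair we also have $w(x)\le\delta^{k(x)}$. Hence, for every pair,
$$
|Df(x)|\le4\,\delta^{k(x)}\|f\|_n. \tag{6}
$$

The pairs touching $x$ are of two kinds.

- An *outer* pair contains exactly one letter of $x$, and has $\delta^{k(x)}=w(x)$. The outer pairs containing a given letter of $x$ have total rate $2(N-\ell)/(N-1)\le2$.
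- An *inner* pair consists of two letters of $x$, and has $\delta^{k(x)}=w(x)/\delta$. By (1), the inner pairs have total rate
$$
\sigma=\frac{\ell(\ell-1)}{N-1}\le\frac{\ell^2}{N}\le\frac{\ell\delta}4. \tag{7}
$$

Each particle collides at rate $2$, so the touching pairs have total rate $2\ell-\sigma$.

## 3. Four lemmas

Call $f$ *balanced* if it is invariant under permuting positions and under relabelling letters, and
$$
\sum_{j=1}^Nf(j,x_2,\dots,x_n)=0\qquad(n\ge2). \tag{8}
$$
Cumulants are multilinear, $\sum_je_j$ is constant, and a cumulant of order at least two with a constant argument vanishes. The dynamics preserves permutation symmetry. Hence $\kappa_t$, $\bar\kappa$ and their linear combinations are balanced.

**Lemma 3 (location of the maximum).** *Let $f$ be balanced, $n\ge2$ and $\|f\|_n>0$. If the maximum defining $\|f\|_n$ is attained at $x$, then every letter of $x$ occurs at least twice.*

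*Proof.* Suppose that some letter, say $x_1$, occurs only once. In (8), the $N-\ell+1$ terms with $j\notin\{x_2,\dots,x_n\}$ equal $f(x)$. The other $\ell-1$ terms involve words with $\ell-1$ distinct letters. By (1), $\ell\le n^*\le N\delta/4$, so
$$
|f(x)|\le\frac{\ell-1}{(N-\ell+1)\,\delta}\,w(x)\|f\|_n\le\tfrac12\,w(x)\|f\|_n.
$$
Thus the maximum is not attained at $x$. ∎

**Lemma 4 (dissipation).** *Suppose that every letter of $x\in[N]^n$ occurs at least twice, and that $f(x)=w(x)\|f\|_n$. Then $Lf(x)\le-\frac\ell8f(x)$. If $n\ge3$, then*
$$
Lf(x)\le-\big(\tfrac\ell8+\tfrac12\big)f(x).
$$

*Proof.* Let $S=\sum_i\mathbb Eu^{a_i}$, summed over the distinct letters of $x$. Since each $a_i\ge2$, we have $S\le3\ell/8$, and $u^{a_i}(1-u)^{a_j}\le\frac1{16}$ for inner pairs. Apply (5) to the outer and the inner pairs:
$$
Lf(x)\le\Big[\frac{33}{16}\Big(2S+\frac{\sigma}{16\,\delta}\Big)-(2\ell-\sigma)\Big]f(x)
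\le\Big[4S-2\ell+\frac\ell8\Big]f(x).
$$
The second inequality holds because, by (7),
$$
\frac S8+\frac{33\,\sigma}{256\,\delta}+\sigma\le\frac{3\ell}{64}+\frac{3\ell}{64}+\frac\ell{64}<\frac\ell8.
$$
Now $4S-2\ell+\frac\ell8\le-\frac{3\ell}8$. This proves the first claim, and also the second when $\ell\ge2$. If $\ell=1$ and $n\ge3$, then $S\le\frac5{16}$, so $4S-2+\frac18\le-\frac58$, as required. ∎

For a nonnegative sequence $b=(b_m)$, put
$$
\Phi_n(b)=\sum_{|\pi|\ge2}\ \prod_{A\in\pi}\big(4b_{|A|}\big),
$$
with $\pi$ as in (3). This is a nondecreasing function of $b_1,\dots,b_{n-1}$.

**Lemma 5 (the nonlinear term).** *If $0<\varepsilon\le1$ and $\|f\|_m+\|g\|_m\le b_m$ for all $m<n$, then for $x\in[N]^n$,*
$$
|R(f+\varepsilon g)(x)-R(f)(x)|\le3\varepsilon\,\ell\,w(x)\,\Phi_n(b).
$$

*Proof.* Fix a collision and a partition $\pi$. Every letter of $x$ occurs in some $x_A$, so $\sum_Ak(x_A)\ge k(x)$. When the difference below is expanded, each remaining term has at least one factor $\varepsilon$. Hence (6) gives
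$$
\Big|\prod_{A\in\pi}(Df+\varepsilon Dg)(x_A)-\prod_{A\in\pi}Df(x_A)\Big|
\le\varepsilon\,\delta^{k(x)}\prod_{A\in\pi}\big(4b_{|A|}\big).
$$
Only pairs touching $x$ contribute. The sum of $\delta^{k(x)}$ over these pairs, weighted by their rates, is at most $(2\ell+\sigma/\delta)w(x)\le3\ell\,w(x)$. Now sum over $\pi$. ∎

**Lemma 6 (the recursion).** *Let $M\ge1$ and $b_1=1$. If*
$$
0\le b_n\le n!\,M^{n-1}+48\,\Phi_n(b)\qquad(2\le n\le n^*),
$$
*then $b_n\le n!\,(KM)^{n-1}$ for all $n\le n^*$.*

*Proof.* The sequence $b_n/M^{n-1}$ satisfies the hypothesis with $M=1$, so assume $M=1$. Put $z=1/K$ and $Y_n=\sum_{m=2}^nb_mz^m/m!$. It suffices to show that $Y_n\le z$.

We have $Y_1=0$. If $Y_{n-1}\le z$, then grouping partitions by their number $r$ of blocks gives
$$
\sum_{m=2}^n\Phi_m(b)\frac{z^m}{m!}\le\sum_{r\ge2}\frac{(4z+4Y_{n-1})^r}{r!}\le(8z)^2.
$$
Therefore $Y_n\le z^2/(1-z)+48\cdot64\,z^2\le3074\,z^2\le z$. ∎

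## 4. Proof of Theorem 1

By symmetry and conservation of energy, $\kappa_t(i)=\bar\kappa(i)=1$ for each letter $i$. This settles $n=1$.

**Equilibrium.** Put $s_n=\|\bar\kappa\|_n$. Let $n\ge2$ and $s_n>0$, and choose $x$ at which this norm is attained. By stationarity, $L\bar\kappa=-R(\bar\kappa)$. Apply Lemmas 3 and 4 to whichever of $\pm\bar\kappa$ is positive at $x$, and Lemma 5 with $f=0$, $g=\bar\kappa$ and $\varepsilon=1$:
$$
\tfrac\ell8\,w(x)\,s_n\le|L\bar\kappa(x)|=|R(\bar\kappa)(x)|\le3\ell\,w(x)\,\Phi_n(s).
$$
Thus
$$
s_n\le24\,\Phi_n(s), \tag{9}
$$
which also holds if $s_n=0$. Lemma 6 with $M=1$ gives $s_n\le n!\,K^{n-1}$.

**Relaxation.** Put $q_t=\kappa_t-\bar\kappa$ and $g_t=\mathrm e^{t/2}q_t$. Fix $\tau>0$ and set
$$
p_n=\max_{0\le t\le\tau}\|g_t\|_n,\qquad b_n=s_n+p_n,
$$
so that $b_1=1$. We claim that
$$
p_n\le\max\{\|g_0\|_n,\ 24\,\Phi_n(b)\}\qquad(2\le n\le n^*). \tag{10}
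$$

For $n=2$, the term $R$ involves only the means, so $\dot q_t=Lq_t$. By (8), $q_t(1,2)=-q_t(1,1)/(N-1)$. Hence (4) gives
$$
\dot q_t(1,1)=2\Big[\tfrac38\big(2q_t(1,1)+2q_t(1,2)\big)-q_t(1,1)\Big]
=-\frac{N+2}{2(N-1)}\,q_t(1,1). \tag{11}
$$
This rate exceeds $\frac12$, so $p_2=\|g_0\|_2$.

Let $n\ge3$ and suppose that $p_n>\|g_0\|_n$. Choose $t\in(0,\tau]$, a word $x$ and a sign such that $\pm g_t(x)=w(x)p_n$. Since this is a maximum over $[0,t]$, we have $\pm\dot g_t(x)\ge0$. With $\varepsilon=\mathrm e^{-t/2}$, equation (3) reads
$$
\dot g_t=\big(L+\tfrac12\big)g_t+\varepsilon^{-1}\big(R(\bar\kappa+\varepsilon g_t)-R(\bar\kappa)\big).
$$
By Lemma 3, every letter of $x$ is repeated. Lemmas 4 and 5 now give
$$
0\le\pm\dot g_t(x)\le\ell\,w(x)\Big(-\frac{p_n}8+3\,\Phi_n(b)\Big).
$$
This proves (10).

Finally, $\|g_0\|_n\le n!\,M^{n-1}+s_n$ and $\Phi_n(s)\le\Phi_n(b)$. So (9) and (10) give
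$$
b_n\le n!\,M^{n-1}+48\,\Phi_n(b).
$$
By Lemma 6, $p_n\le b_n\le n!\,(KM)^{n-1}$. Since $\tau$ was arbitrary, Theorem 1 follows. ∎

This completes the proof of Corollary 2, and hence of (LV).

**Sharpness.** None of the three improvements can be taken further.

- The exact rate in (11), which is the spectral gap found in [3, 4], tends to $\frac12$. So no rate above $\frac12$ works for all large $N$.
- As $N\to\infty$, the $n$th cumulant $\bar\kappa(1,\dots,1)$ tends to that of a squared standard Gaussian, which is $2^{n-1}(n-1)!$. So the growth $C^{n-1}n!$ in the first bound of Corollary 2 is optimal up to the value of $C$.
- Since $\bar\kappa(1,2)=-2/(N+2)$, that bound fails for every $\alpha>1$.

## 5. Accuracy of the Boltzmann–Kac equation

For probability measures $\mu,\nu$ on $\mathbb R$, let $\mu\circ\nu$ be the law of $V\cos\theta+W\sin\theta$, where $V\sim\mu$, $W\sim\nu$ and the uniform angle $\theta$ are independent. The Boltzmann–Kac equation is
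$$
\dot\mu_t=2(\mu_t\circ\mu_t-\mu_t).
$$
Its unique solution among probability measures is the classical Wild sum [10]:
$$
\mu_t=\sum_{r\ge1}\mathrm e^{-2t}(1-\mathrm e^{-2t})^{r-1}\mu^{(r)},\qquad
\mu^{(1)}=\mu_0,\qquad
\mu^{(r)}=\frac1{r-1}\sum_{j=1}^{r-1}\mu^{(j)}\circ\mu^{(r-j)}.
$$

**Theorem 7.** *Assume* (H) *with $\alpha\in(0,1)$, and let $N\ge N_0$ as in Corollary 2. Choose $t_0\ge0$ with $N^{c(n^*-1)}\mathrm e^{-t_0/2}\le1$. Let $\mu_t$ solve the Boltzmann–Kac equation, with $\mu_0$ the law of $v_1(t_0)$. Let $\tilde\kappa_t$ denote the energy cumulants of $\mu_t^{\otimes N}$. Then, for all $t\ge0$ and all words of length $n\le n^*$,*
$$
|\kappa_{t_0+t}(x)-\tilde\kappa_t(x)|\le(2^{32}B^2)^{n-1}\,n!\,N^{-\alpha}.
$$

In [8] the bound is $2C^{n^2}n!\,(N-1)^{-\alpha}$, and the required waiting time $t_0$ is twice as long.

*Proof.* By induction, $\mu^{(r)}$ is supported in $\{v^2\le rN\}$. So on each bounded time interval, $v^2$ has a uniformly bounded exponential moment under $\mu_t$. Testing the equation against $v^2$ shows that the mean energy stays equal to $1$, which settles $n=1$.

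Testing against $\exp(zv^2)$ for small $z$ shows that the cumulant generating function of the energies under $\mu_t^{\otimes N}$ satisfies (2) on the coordinate axes near $0$. Hence $\tilde\kappa_t$ satisfies (3) at words with $\ell=1$. At all other words it vanishes, by independence.

Fix $2\le n\le n^*$. We use the norms with $\delta=2^{-n-4}$, so that (1) holds with $n$ in place of $n^*$. Put
$$
\varepsilon=N^{-\alpha}/\delta\le1,\qquad f_t=\kappa_{t_0+t},\qquad
g_t=(\tilde\kappa_t-f_t)/\varepsilon,\qquad M=2KB^2.
$$
By Corollary 2, words of length $m\le n$ satisfy $|f_t(x)|\le m!\,M^{m-1}(\varepsilon\delta)^{\ell-1}$. Consequently,
$$
\|f_t\|_m\le m!\,M^{m-1},\qquad\text{and}\qquad
|g_t(x)|\le m!\,M^{m-1}w(x)\quad\text{if }\ell\ge2.
$$
At words with $\ell=1$, we have $g_0=0$ and
$$
\dot g_t=Lg_t+\varepsilon^{-1}\big(R(f_t+\varepsilon g_t)-R(f_t)\big).
$$

Fix $\tau>0$. Put $p_m=\max_{0\le t\le\tau}\|g_t\|_m$ and $b_m=m!\,M^{m-1}+p_m$, so that $b_1=1$. If $p_m>m!\,M^{m-1}$, then the maximum is attained at a word with $\ell=1$ and at a positive time. As in Section 4, the first claim of Lemma 4 and Lemma 5 then give $0\le-p_m/8+3\Phi_m(b)$. Neither lemma requires a balanced function. In all cases, therefore,
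$$
b_m\le m!\,(2M)^{m-1}+24\,\Phi_m(b)\qquad(2\le m\le n).
$$
Lemma 6 gives $p_n\le n!\,(2KM)^{n-1}$. For $t\le\tau$ and $x\in[N]^n$, we conclude that
$$
|f_t(x)-\tilde\kappa_t(x)|\le\varepsilon p_n\le2^{n+4}N^{-\alpha}\,n!\,(2^{26}B^2)^{n-1}.
$$
Since $2^{n+4}\le2^{6(n-1)}$ and $\tau$ was arbitrary, the theorem follows. ∎
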